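# A Spatial Stochastic Epidemic Model with Moving Individuals: Epidemic Threshold and Speed of Propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an SIR epidemic in a Poisson population of density $N$ in $\mathbb R^d$, $d=2,3$. All individuals perform independent Brownian motions, and infection is transmitted within a range $r\le1$. The deterministic model has the threshold $R_0=1$. We show that the stochastic threshold is larger by an amount of exact order
$$N^{-1/2}+N^{-1}\log(1/r)\quad(d=2),\qquad N^{-2/3}+(Nr)^{-1}\quad(d=3),$$
uniformly in $N$ and $r$ whenever this amount is small. If $R_0-1$ is below a small multiple of it, the epidemic dies out. If $R_0-1$ is bounded and above a large multiple of it, the epidemic survives with probability close to $1-1/R_0$ and spreads linearly. Its speed is close to the deterministic one when $R_0$ is close to 1. No monotone coupling is known for this model, and the proof uses none.

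***Keywords***: Stochastic epidemic model; Epidemic threshold; Brownian particles; Front propagation; Non-monotone growth.

## 1 Introduction

In a large homogeneous population, a Markovian SIR epidemic can cause a major outbreak exactly when $R_0>1$, and it then does so with probability $1-1/R_0$, see [1]. Bowong, Emakoua and Pardoux [3] replaced homogeneous mixing by contacts between nearby Brownian individuals. They proved a law of large numbers and a central limit theorem on bounded time intervals, at a fixed contact range. Such theorems do not tell whether the epidemic survives in a population of given density, nor how the answer depends on the range. We address these two questions.

Let $d\in\{2,3\}$. At time 0 the susceptibles form a Poisson process of intensity $N$ in $\mathbb R^d$, and there is one infective at the origin. Let $K_1$ be a smooth radial probability density supported in the unit ball. For $0<r\le1$, put $K(x)=r^{-d}K_1(x/r)$. The dynamics are the following.

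- Susceptibles and infectives perform independent Brownian motions with generators $\gamma_S\Delta$ and $\gamma_I\Delta$, where $\gamma_S,\gamma_I>0$.
- An infective at $x$ infects a susceptible at $y$ at rate $\beta K(x-y)/N$.
- Each infective is removed at rate 1.

This is the model of [3] in the whole space, with the local normalization of the contact rate replaced by its mean. For $\gamma_S=\gamma_I$ it is the Brownian diffusion model of Grimmett and Li [7]. We write $R_0=\beta=1+\varepsilon$, and we say that the epidemic *survives* if there are infectives at all times. Define
$$\varepsilon_*=\min\Big\{1,\;N^{-2/(6-d)}+\frac{\omega_r}{N}\Big\},\qquad \omega_r=\begin{cases}1+\log(1/r),&d=2,\\ 1/r,&d=3.\end{cases}$$
For $R_0$ in any fixed bounded interval we prove two results, with constants independent of $N$ and $r$.

- If $R_0\le1+c\varepsilon_*$, the epidemic dies out almost surely (Theorem 3.1).
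- If $R_0\ge1+C\varepsilon_*$, then with positive probability it survives and spreads linearly. As $\varepsilon/\varepsilon_*\to\infty$, the survival probability is equivalent to $1-1/R_0$. If moreover $\varepsilon\to0$, the inner and outer speeds are equivalent to the deterministic speed, with conditional probability tending to 1 given survival (Theorem 5.1).

The first term of $\varepsilon_*$ comes from competition between distant relatives for the same susceptibles. The second comes from repeated contacts within one pair. In the plane the threshold is therefore $1+\Theta(N^{-1/2})$ for all ranges $r\ge e^{-\sqrt N}$, even when a typical individual has no neighbour within range.

When individuals do not move, the exponent $2/(6-d)$ goes back to Lalley and Zheng [11] and Lalley, Perkins and Zheng [10]. Bounds of this order for range-$R$ percolation are due to Frei and Perkins [6] and Hong [8], see also [15]. Their survival proofs use the fact that discarding infectives can only reduce a static epidemic. This fails when susceptibles move, because an individual infected earlier may be removed before a decisive meeting.

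For moving populations, Grimmett and Li [7] proved extinction at large removal rate. Survival at sufficiently small removal rate was proved, for instantaneous transmission, by Dauvergne and Sly [5] on the lattice and by Sepehri and Afshar [12] for Brownian individuals. These results do not locate the threshold. The existence of a single critical value, and of an exact limit shape, are open problems (see [5] and [7, Problems C and E]). We do not settle them. We show that every transition in the interval of $R_0$ considered lies between $1+c\varepsilon_*$ and $1+C\varepsilon_*$.

Several tools come from earlier work. The conditional Poisson description of the susceptibles is of the kind used in [4, 5, 13]. Potential kernels control depletion in [8]. Our test functions are adapted from Iscoe [9] and from Aronson and Weinberger [2]. The idea that a fast front can surround sparse failures is due to Sidoravicius and Stauffer [14], and was applied to epidemics in [4, 5, 12]. There are two main new ingredients. The first is a local supermartingale which forces the infection to advance even next to a saturated region. The second is a minimization argument which carries this advance to all scales with almost no loss of speed.

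Section 2 collects the basic tools, and Section 3 proves extinction. Section 4 contains three local estimates, from which survival is deduced in Section 5. Two computations are left to the Appendix.

**Notation:**

- $X^i_t$ are the positions of the infectives, $\mu_t=\sum_i\delta_{X^i_t}$, $(\mu,\varphi)=\int\varphi\,d\mu$ and $Z_t=(\mu_t,1)$.
- $B(x,R)$ is a closed ball, $\|\cdot\|$ is the supremum norm, and $p_t$ is the heat kernel of $\gamma_S\Delta$.
- $\mathcal Af=\gamma_I\Delta f+\beta(K*f-f)$ and $\sigma=\gamma_I+\frac1{2d}\int|y|^2K(y)dy$.
- The *drift* of a process is the time derivative of its predictable finite variation part.
- We fix $\bar\beta>1$. The letters $c,C$ denote positive constants which may change between occurrences. They may depend on $d,\gamma_S,\gamma_I,K_1,\bar\beta$, but never on $N,r,\beta$.

## 2 Preliminaries

An epidemic with $\beta<1$ is dominated by a subcritical branching process. We therefore work throughout under the next hypothesis.

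**Assumption (H0):** $1\le\beta\le\bar\beta$.

Let $h=\beta K*\mu_t$, and let $s$ solve
$$\partial_ts=\gamma_S\Delta s-hs/N,\qquad s(0,\cdot)=1.\tag{2.1}$$
We call $D=1-s\in[0,1]$ the *depletion*. Let $\mathcal F_t$ record, up to time $t$, the paths of the individuals while they are infectious, and who infected whom.

**Proposition 2.1.** *Given $\mathcal F_t$, the susceptibles form a Poisson process of intensity $Ns(t,\cdot)$. In this filtration $(\mu,s)$ is a strong Markov process, in which an infective at $x$ produces a new infective in $dy$ at rate $\beta K(y-x)s(t,y)dy$.*

*Proof.* Suppose that the Poisson property holds just after an infection or a removal. Condition on the future paths and removal times of the present infectives. Until the next event, the susceptibles are independent Brownian motions killed at rate $h/N$. By the marking and mapping theorems, the killing points form a Poisson process of intensity $hs\,dt\,dy$. The survivors at time $t$ are Poisson with intensity $Ns(t,\cdot)$, independently of the earlier killing points. By Mecke's formula this remains true at the first killing time. We conclude by induction over the events, which do not accumulate since $s\le1$. ∎

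Replacing $s$ by 1 gives a branching process, the *envelope*, whose quantities carry a bar. A line of descent in the envelope has generator $\mathcal A$. The epidemic is recovered by accepting each birth from an accepted parent with probability $s$. Define
$$O_t(\varphi)=\int_0^t(\mu_u,\varphi)\,du,\qquad \Lambda_t(\varphi)=\int_0^t\!\!\int\varphi\,hD\,dy\,du,$$
where $\varphi$ may also be a set. Then $\Lambda_t=\Lambda_t(1)$ is the compensator of the rejected births. A birth rejected at time $u$ has on average $e^{\varepsilon(t-u)}$ descendants in the envelope at time $t$. Hence
$$\mathbb E\Lambda_t\le\mathbb E(\bar Z_t-Z_t)\le e^{\varepsilon t}\,\mathbb E\Lambda_t.\tag{2.2}$$
The same holds from any state for the *family* of one infective, that is, itself and its descendants, with $h$ replaced by the contribution of the family.

We also recall that
$$\mathbb E\bar Z_t=e^{\varepsilon t},\qquad \mathbb P(\bar Z_t>0)=\varepsilon/(\beta-e^{-\varepsilon t}),\tag{2.3}$$
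the last value being $1/(1+t)$ if $\varepsilon=0$. Given that it is positive, $\bar Z_t$ is geometric.

For $0\le\chi\le1$ put
$$D^\chi(t)=\frac\beta N\int_{u\le t}p_{t-u}*K*(\chi\mu_u)\,du,$$
where the integral runs over the whole past of the epidemic. By (2.1), $D\le D^1=D^\chi+D^{1-\chi}$. Since $\|K*p_u\|\le C\min(r^{-d},u^{-d/2})$, we have
$$\int_0^t\|K*p_u\|\,du\le C(\omega_r+t^{2-d/2}).\tag{2.4}$$

The next lemma says that many infections in a bounded region force many rejections.

**Lemma 2.2.** *Let $0\le f\le h$ be supported in $[t-R^2,t]\times B(x,R)$. Then*
$$\Big(\iint fs\Big)^2\le CNR^d\iint fD.$$

*Proof.* Let $\widetilde D$ solve $\partial_t\widetilde D=\gamma_S\Delta\widetilde D+fs/N$, starting from 0. Then $\widetilde D\le D$, and the energy identity gives
$$\iint fD\ge\iint fs\widetilde D\ge\frac N2\int\widetilde D(t,y)^2dy.$$
The total mass of $\widetilde D(t)$ is $N^{-1}\iint fs$, and a fixed fraction of it lies in $B(x,2R)$. The Cauchy–Schwarz inequality concludes. ∎

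We shall need a substitute for the independence of distant regions. An infection is said to take place at the position of the newly infected individual.

**Definition 2.3.** A semimartingale is *driven by* $B\subset\mathbb R^d$ if it jumps only at infections or removals taking place in $B$, and its continuous martingale part involves only the Brownian increments of infectives located in $B$. An event has *cost at most $p$ in $B$* if some nonnegative supermartingale, driven by $B$ and with initial value at most $p$, reaches $[1,\infty)$ on that event.

The event itself, the drift, and any stopping rule may depend on the whole epidemic.

**Lemma 2.4.** *An event of cost at most $p$ has probability at most $p$. If two events have costs at most $p,p'$ in $B,B'$, their union has cost at most $p+p'$ in $B\cup B'$. If $B\cap B'=\emptyset$, their intersection has cost at most $pp'$ in $B\cup B'$.*

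*Proof.* The first claim is the maximal inequality. For the second, add the supermartingales. For the third, stop each of them when it reaches $[1,\infty)$. Their covariation vanishes, so their product is a nonnegative local supermartingale, hence a supermartingale. ∎

## 3 Extinction below the Threshold

**Theorem 3.1.** *There are $c,C>0$ such that, if $0\le\varepsilon\le c\varepsilon_*$, then $\mathbb EZ_t\le Ce^{-c\varepsilon_*t}$ for all $t$. In particular the epidemic dies out almost surely, and its expected final size is at most $C/\varepsilon_*$.*

### 3.1 Proof of Theorem 3.1

In the next two lemmas the state $(\mu_0,s_0)$ is arbitrary, and $Z,O,\Lambda$ refer to the family of one infective, located at $x$.

**Lemma 3.2.** *If $T=N^{2/(6-d)}\ge8$ and $\varepsilon T\le1$, then $\mathbb E\Lambda_T\ge c$.*

*Proof.* The envelope dominates a critical birth and death process. By (2.3), that process has at least $T/4$ individuals at time $T/2$ with probability at least $c/T$. By Kolmogorov's inequality it then stays above $T/8$ for a time $T/128$, with probability at least $1/2$. So there are $c_1,c_2>0$ with
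$$\mathbb P\big(\bar O_T(1)\ge4c_1T^2\big)\ge4c_2/T.$$
Let $B=B(x,A\sqrt T)$. Chebyshev's inequality gives $\mathbb E\bar O_T(B^c)\le CT/A^2$. We fix $A\ge1$ such that $\mathbb P(\bar O_T(B^c)\ge c_1T^2)\le c_2/T$.

Suppose that $\mathbb E\Lambda_T\le c_0$. If $c_0$ is small, (2.2) and Markov's inequality show that each of the events $\{\bar O_T(1)-O_T(1)\ge c_1T^2\}$ and $\{\Lambda_T\ge c_1T^2\}$ has probability at most $c_2/T$. Thus
$$\mathbb P\big(O_T(B)-\Lambda_T\ge c_1T^2\big)\ge c_2/T.$$
Let $f$ be the contribution of the family to $h$, restricted to $[0,T]\times B(x,A\sqrt T+1)$. On the last event $\iint fs\ge c_1T^2$, and Lemma 2.2 gives $\Lambda_T\ge cT^{4-d/2}/N=cT$. Hence $\mathbb E\Lambda_T\ge\min(c_0,cc_2)$ in all cases. ∎

**Lemma 3.3.** *We have $\mathbb E\Lambda_1\ge c\min(1,\omega_r/N)$.*

*Proof.* With probability $e^{-1}$ the given infective is not removed before time 1. We count only its own births during $[1/2,1]$, and we keep only its own contribution in the Feynman–Kac formula for $s$. This gives
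$$\mathbb E\Lambda_1\ge c\,\mathbb E\big(1-e^{-Y/N}\big),\qquad Y=\int_0^{1/2}K(\xi_u)\,du,$$
where $\xi$ is a Brownian motion with generator $(\gamma_S+\gamma_I)\Delta$ and initial density $K$.

We have $\mathbb EY\ge c\int_{r^2/4}^{1/2}u^{-d/2}du\ge c\omega_r$. As in (2.4), the mean of $Y$ is at most $C\omega_r$ from any starting point, so the Markov property gives $\mathbb EY^2\le C\omega_r^2$. The Paley–Zygmund inequality concludes. ∎

If $N^{-2/(6-d)}\ge\omega_r/N$ and $N^{2/(6-d)}\ge8$, take $T=N^{2/(6-d)}$. Otherwise $\varepsilon_*\le C\min(1,\omega_r/N)$, and we take $T=1$. In both cases $\varepsilon_*T\le2$ and $\mathbb E\Lambda_T\ge c\varepsilon_*T$, provided $\varepsilon/\varepsilon_*$ is small. By (2.2), each family then has mean size at most
$$e^{\varepsilon T}-c\varepsilon_*T\le1-c\varepsilon_*T/2$$
after time $T$, whatever the state. Summing over families and iterating proves the theorem. ∎

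## 4 Local Estimates

**Assumption (H1):** $\varepsilon>0$, and $\eta\in(0,1/2)$ is fixed. From now on constants may also depend on $\eta$.

Let $\ell_0$ be a large constant, subject to conditions in Lemmas 4.1, 4.3 and 4.4. Define
$$\ell=\max(\varepsilon^{-1/2},\ell_0),\qquad n_*=N\ell^{d-4},\qquad M=\ell^{-2}\min(n_*,N/\omega_r).$$
Then $\ell^{-2}\le\varepsilon\le C\ell^{-2}$, and $M\to\infty$ as $\varepsilon/\varepsilon_*\to\infty$.

The natural units are $\ell$ for length and $\ell^2$ for time. A group of many more than $\ell^2$ infectives is unlikely to die out by chance. Depletion starts to matter when a region of diameter $\ell$ holds about $n_*\ge M\ell^2$ infectives. We write $\mathbb B(x,R)=B(\ell x,\ell R)$. We shall choose a large $L$, put $\rho=\sqrt L$, and only then take $M$ large.

In this section the epidemic may have started at a negative time. Probabilities are conditional on $\mathcal F_0$, and $O_t,\Lambda_t$ are counted from time 0. We show that, outside events of small cost:

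- the infection cannot cross a wide shell without a large occupation time;
- a recently invaded region holds a bounded multiple of $n_*$ infectives;
- under such a bound, a large enough group of infectives advances.

### 4.1 Crossing a shell

**Lemma 4.1.** *Let $R\ge3$, and let $J$ be the set of points within distance $2\ell$ of the sphere $\partial\mathbb B(x,R)$. Suppose that at time 0 all infectives are outside $J$, on the same side of the sphere. Stop at the first time an infective reaches or passes the sphere. There is a process $F\ge0$ driven by $J$, with $F_0=0$ and $F=1$ at that time, such that $F_t-C_1\ell^{-4}O_t(J)$ is a supermartingale for a constant $C_1$.*

*Proof.* Let $a(z)$ be the signed distance to the sphere, positive on the initial side. For $a\ge-1$ put
$$u=A^2(A+a)^{-2}\chi_0(a/\ell).$$
Here $A\ge3$ and $\ell_0\ge2A$, and $\chi_0$ is a smooth cutoff equal to 1 on $(-\infty,1/2]$ and to 0 on $[1,\infty)$. Let $F=1-\prod_i(1-u(X^i))_+$. Since $s\le1$, the drift of $F$ is at most $(\mu,U_+)$, where
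$$U=\gamma_I\Delta u+\beta(1-u)K*u-u=\mathcal Au+\varepsilon u-\beta u\,K*u.$$
For $0\le a\le\ell/2-1$, we have $\mathcal Au\le Cu^2/A^2$ and $K*u\ge u/2$. Taking $A$ large gives $U\le\varepsilon u-u^2/4\le\varepsilon^2$ there. For $\ell/2-1\le a\le\ell+1$, we have $u\le C\ell^{-2}$ and $\mathcal Au\le C\ell^{-4}$. For larger $a$, $U=0$. Thus $U\le C_1\ell^{-4}1_J$. ∎

**Corollary 4.2.** *Suppose that $\mathbb B(x,2\rho)$ contains no infective at time 0. For some $c>0$ and all large $\rho$, the following event has cost at most $e^{-c\rho}$ in $\mathbb B(x,2\rho)$: at some time $t$ an infective is in $\mathbb B(x,\rho)$, while $O_t(\mathbb B(x,2\rho))\le c\rho\ell^4$.*

*Proof.* Consider the spheres of radii $\rho+5j$, for $1\le j\le n=\lfloor\rho/10\rfloor$. Their shells $J$ are disjoint. Passing one sphere while $C_1\ell^{-4}O(J)<1/16$ has cost at most $1/16$ in $J$. To see this, use $F+1/16-C_1\ell^{-4}O(J)$, stopped when $C_1\ell^{-4}O(J)$ reaches $1/16$. If $c$ is small, the stated event forces this to happen for at least $n/2$ spheres. By Lemma 2.4 its cost is at most $2^n16^{-n/2}$. ∎

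### 4.2 A bound on the number of infectives

For $y\in\mathbb Z^d$, choose smooth $0\le\varphi_y\le1$, equal to 1 on $\mathbb B(y,1)$ and supported in $\mathbb B(y,2)$, with derivatives of order $j\le2$ bounded by $C\ell^{-j}$. Put
$$\Xi_y=\sup_{t\ge0}\ \ell^{-2}\Big\{(\mu_t-\mu_0,\varphi_y)+\Lambda_t(\varphi_y)-\varepsilon O_t(\varphi_y)-C_0\ell^{-2}O_t(\mathbb B(y,3))\Big\}.$$
With $f=\ell^{-2}\varphi_y$, the drift of $e^{(\mu,f)}$ divided by $e^{(\mu,f)}$ is
$$\big(\mu,\ \gamma_I(\Delta f+|\nabla f|^2)+e^{-f}-1+\beta K*(e^f-1)\big)-\int hD(e^f-1).$$
By Taylor's formula this is at most $\varepsilon(\mu,f)+C_0\ell^{-4}\mu(\mathbb B(y,3))-\int hDf$, for a constant $C_0$ independent of $\ell_0$. The exponential of the process defining $\Xi_y$ is thus a supermartingale, and
$$\{\Xi_y>u\}\text{ has cost at most }e^{-u}\text{ in }\mathbb B(y,3).\tag{4.1}$$

The next statement is deterministic.

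**Lemma 4.3.** *Fix $A_1\ge1$ and $\delta>0$, let $L$ be large, and put $w_y=A_1(L+|y-x|)$. Suppose that up to time 0 the epidemic lasted at most $L\ell^2$ and never had more than $n_*$ infectives, and that $M\ge1$. Suppose that for every $y$ we have $\Xi_y\le w_y$, and that no infective visited $\mathbb B(y,3)$ before time $t-w_y\ell^2$. Then, up to time $t$:*

1. *the number of infectives in $\mathbb B(y,1)$ is at most $Cn_*w_y^2$, for every $y$;*
2. *if $R\le9L$ and $\chi=1$ on $\mathbb B(x,R+L)$, then $D-D^\chi\le\delta\ell^{-2}$ on $\mathbb B(x,R)$.*

*Proof.* Put $a_y=O_t(\varphi_y)$ and $a_y^+=O_t(\mathbb B(y,3))$, so that $a_y^+\le9^d\max_{|z-y|\le4}a_z$. For $0\le u\le t$,
$$(\mu_u,\varphi_y)+\Lambda_u(\varphi_y)\le\varepsilon a_y+C_0\ell^{-2}a_y^++2n_*w_y.\tag{4.2}$$
If $C_0$ is large enough, we also have $\iint\varphi_yh\ge\beta a_y-C_0\ell^{-2}a_y^+$, the integral being over $[0,t]\times\mathbb R^d$. Subtracting the bound on $\Lambda_t(\varphi_y)$ gives
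$$a_y\le\iint\varphi_yhs+2C_0\ell^{-2}a_y^++2n_*w_y.$$
Apply Lemma 2.2 with radius $2\ell\sqrt{w_y}$. For any $\delta'\in(0,1)$,
$$\iint\varphi_yhs\le C\big(N\ell^dw_y^2\Lambda_t(\varphi_y)\big)^{1/2}\le\delta'\ell^2\Lambda_t(\varphi_y)+Cn_*\ell^2w_y^2/\delta'.$$
By (4.2), $\ell^2\Lambda_t(\varphi_y)\le Ca_y^++2n_*\ell^2w_y$. Taking first $\ell_0$ large and then $\delta'$ small, we obtain
$$a_y\le\tfrac12\max_{|z-y|\le4}a_z+Cn_*\ell^2w_y^2.$$
Now $\sup_ya_y/w_y^2$ is finite, and $w_z^2\le\frac32w_y^2$ for $|z-y|\le4$. Hence $a_y\le Cn_*\ell^2w_y^2$. Together with (4.2), this proves the first claim.

The bound on $a_y$ remains true if negative times are included. A ball $\mathbb B(y,1)$ which contributes to $D^{1-\chi}$ is at distance at least $c\ell w_y$ from $\mathbb B(x,R)$, and it has been occupied only during the last $w_y\ell^2$ units of time. On $\mathbb B(x,R)$ we therefore have
$$D^{1-\chi}\le\frac CN\sum_yn_*\ell^2w_y^2\,\ell^{-d}e^{-cw_y}=C\ell^{-2}\sum_yw_y^2e^{-cw_y},$$
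with constants depending on $A_1$. The sum tends to 0 as $L\to\infty$. ∎

### 4.3 A local supermartingale

Fix a smooth function $\theta$ with $0\le\theta'\le1$, such that $\theta(u)=u$ for $u\le1/2$ and $\theta(u)=1$ for $u\ge2$. For a centre $y$, a radius $R$ and an integer $k\ge4$, define
$$v_R(z)=\theta\Big(\frac{R-|z/\ell-y|}{k}\Big)_+^k.$$
This function equals 1 on $\mathbb B(y,R-2k)$ and vanishes outside $\mathbb B(y,R)$. For $v\ge0$ and a constant $A_0>1$, put
$$[v]_\xi(z)=\min\{v(z+\xi),A_0v(z)\}-v(z),\qquad \mathcal Dv=\gamma_I\Delta v+\beta\int K(\xi)[v]_\xi\,d\xi+\varepsilon v.$$
Where $v>0$, put $b=|\nabla v|/v$ and $q^2=\ell^{-2}+b^2$. Finally, let
$$\nu=2(1-\eta)\sqrt\sigma,\qquad\eta_1=\eta\min(\gamma_I,1)/4.$$

**Lemma 4.4.** *The constants $A_0,k,\ell_0$ can be chosen so that $v=v_R$ satisfies*
$$\mathcal Dv\ge(\nu b/\ell+2\eta_1q^2)v,\qquad|[v]_\xi|\le3A_0qv\quad(|\xi|\le1)$$
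*at every point outside $\mathbb B(y,k+1)$ where $v>0$.*

The proof is in the Appendix. If there were no depletion, this lemma would make $e^{-(\mu,v)}$ a supermartingale for a small multiple $v$ of $v_R$, with $R$ decreasing at speed $\nu\ell^{-2}$. To absorb the depletion, we discount each infective by a potential which anticipates it.

**Proposition 4.5.** *There is $\delta>0$ with the following property. For each $T\ge1$ and $\zeta>0$ there is $a(T,\zeta)\ge0$, equal to 0 if $\zeta\le\zeta_0(T)$ for some $\zeta_0(T)>0$, such that what follows holds for large $M$.*

*Let $t_0$ be a stopping time. Let $v(t,\cdot)=\delta\ell^{-2}\alpha(t)v_{R(t)}$, where $0<\alpha\le1$ and $R$ are deterministic Lipschitz functions of $t-t_0$. Let $0\le\chi\le1$ be smooth, with derivatives of order $j\le2$ bounded by $C\ell^{-j}$. Let $B$ be a ball containing all points within distance 1 of the supports of $\chi$ and $v$. Stop when one of the following conditions fails.*

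- *(C1) $\mu_u(B)\le\zeta n_*$ for all $u\le t$, and $\mu_u(B)=0$ for $u<t-T\ell^2$.*
- *(C2) $D-D^\chi\le\delta\ell^{-2}$ within distance 1 of the support of $v$.*
- *(C3) At each infective where $v>0$, we have $|[v]_\xi|\le3A_0qv$ for $|\xi|\le1$, and $\partial_tv+\mathcal Dv\ge(a\ell^{-2}+\eta_1q^2)v$.*

*Then there is a process $\Phi$, satisfying $\frac34(\mu,v)\le\Phi\le(\mu,v)$ while (C1) holds, such that*
$$S_t=\exp\Big(\Phi_{t_0}-\Phi_t+\frac{\eta_1}{4\ell^2}\int_{t_0}^t(\mu_u,v)\,du\Big),$$
*extended by 1 before $t_0$, is a supermartingale driven by $B$.*

*Proof.* Let $\lambda\ge1$ and $\vartheta\in(0,1]$. The constants $C$ in this proof do not depend on $\lambda,\vartheta,\delta,\zeta,T$.

*1. Definition of $\Phi$.* Put $u_0=\vartheta\ell^2$ and $B_0=2\bar\beta A_0$, and let
$$G=\int_0^{u_0}p_u\,du,\qquad W=\frac{\gamma_S}{\gamma_I}K*K*G*G.$$
The potential felt by the infective $i$ is
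$$\Pi_i(z)=B_0\Big\{K*G*D^\chi(z)+\frac\beta N\sum_{j\ne i}\chi(X^j)W(z-X^j)\Big\}.$$
By Lemma 6.1, one term of the sum contributes at most $\pi_1=C\sqrt\vartheta/n_*$. Under (C1), the same lemma gives
$$\|\Pi_i\|+\zeta n_*\pi_1\le C_2\zeta\sqrt{\vartheta T}.$$
Take the largest $\vartheta\le1$ for which the right-hand side is at most $1/(8\lambda)$. For large $M$ we also have $\pi_1\le1/(8\lambda)$.

Let $g(u)=1-u+\lambda u^2$. On $[0,1/(4\lambda)]$ it satisfies $\frac34\le g\le1$ and $-1\le g'\le-\frac12$. Put $g_i=g\circ\Pi_i$ and
$$\Phi=\sum_i(vg_i)(X^i).$$

*2. Drift of the potential.* We have
$$\gamma_S\Delta G=p_{u_0}-\delta_0,\qquad\gamma_I\Delta W=K*K*G*p_{u_0}-K*K*G,$$
where $\delta_0$ is the Dirac mass. Since $K$ is radial, the mean value inequality gives $K*f-f\le\|(\Delta f)_+\|$ for smooth $f$. Hence $\mathcal AW\le-K*K*G+Cu_0^{1-d/2}$. The product rule and Lemma 6.1 then give, for each $z$,
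$$(\mathcal A+\varepsilon)\big(\chi W(z-\cdot)\big)\le-\chi\,K*K*G(z-\cdot)+Cu_0^{1-d/2}1_B.$$
On the other hand,
$$\partial_t(K*G*D^\chi)=-K*D^\chi+K*p_{u_0}*D^\chi+\frac\beta NK*K*G*(\chi\mu).$$
In the drift of $\Pi_i(z)$, the terms containing $K*K*G$ therefore cancel, except the one due to $i$ itself. By (2.4), that term is at most $C(\omega_r+\ell^{4-d})/N\le C\ell^{-2}/M$. Moreover $\int D^\chi\le C\zeta n_*T\ell^2/N$.

Put $\Theta=C\ell^{-2}(\zeta T\vartheta^{-d/2}+1/M)$. Using $s\le1$, we conclude that the drift of $\Pi_i(z)$ at fixed $z$, without the births caused by $i$, is at most
$$-B_0K*D^\chi(z)+\Theta.\tag{4.3}$$
The same formulas for $\Delta G$ and $\Delta W$ give $\mathcal A\Pi_i\le\Theta$. We also have $\pi_1\le\Theta$.

*3. First order terms.* Suppose that $i$, located at $z$, gives birth at $z+\xi$. The new term of $\Phi$ is at least
$$(v+[v]_\xi)(z)\,\big(g_i(z+\xi)-\pi_1\big).$$
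We replace it by this lower bound, which can only increase the drift of $e^{-\Phi}$. We now collect the part of the modified drift of $\Phi$ which comes from the term $i$ and from the new terms created by $i$. This part vanishes if $v(z)=0$.

The time derivative of $v$, the motion and the removal of $i$, and its births contribute at least
$$g_i(\partial_tv+\mathcal Dv)+v\mathcal Ag_i+\Upsilon_i-\beta A_0v\,K*D-C\pi_1v,$$
evaluated at $z$, where
$$\Upsilon_i=2\gamma_I\nabla v\cdot\nabla g_i+\beta\int K(\xi)[v]_\xi\big(g_i(z+\xi)-g_i(z)\big)d\xi.$$
Put $\Gamma_i=2\gamma_I|\nabla\Pi_i(z)|^2+\beta\int K(\xi)(\Pi_i(z+\xi)-\Pi_i(z))^2d\xi$. Then
$$\mathcal Ag_i=g'(\Pi_i)\mathcal A\Pi_i+\lambda\Gamma_i\ge\lambda\Gamma_i-\Theta,\qquad|\Upsilon_i|\le Cqv\sqrt{\Gamma_i}\le\Big(\frac\lambda2\Gamma_i+\frac{Cq^2}\lambda\Big)v.$$
By (4.3) and the convexity of $g$, the other changes of $\Pi_i$ contribute at least $v(\frac12B_0K*D^\chi-\Theta)$. By (C2), the first of these two terms compensates $\beta A_0vK*D$, up to $C\delta\ell^{-2}v$.

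Using (C3), we find that the modified drift of $\Phi$ is at least
$$\sum_iv\Big\{\tfrac34(a\ell^{-2}+\eta_1q^2)+\frac\lambda2\Gamma_i-\frac{Cq^2}\lambda-C\delta\ell^{-2}-C\Theta\Big\}(X^i).\tag{4.4}$$

*4. Second order terms.* Put $V=(\mu,v)$, so that $V\le\delta\ell^{-2}\zeta n_*$. A modified jump caused by $i$ has size at most $A_0v(X^i)+\pi_1V1_B(X^i)$. This is at most 1 if $\delta$ is small. The gradient of $\Phi$ in $X^i$ has norm at most
$$v(b+|\nabla\Pi_i|)(X^i)+CV1_B(X^i)/n_*.$$
We use $e^{-u}-1\le-u+u^2$ for $|u|\le1$. The second order terms in the drift of $e^{-\Phi}$, divided by $e^{-\Phi}$, are then at most
$$C\sum_iv^2(1+b^2+\Gamma_i)+C\zeta V^2/n_*\le C\delta\sum_iv\,(q^2+\Gamma_i+\zeta^2\ell^{-2}).\tag{4.5}$$

*5. Choice of the constants.* Choose $\lambda$ large and then $\delta$ small. The difference of (4.4) and (4.5) is then at least
$$\ell^{-2}V\Big\{\tfrac34a+\tfrac12\eta_1-C_3(\zeta T\vartheta^{-d/2}+\zeta^2+1/M)\Big\}.$$
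Take $M\ge8C_3/\eta_1$. If $\zeta$ is small enough in terms of $T$, then $\vartheta=1$ and the bracket is at least $\eta_1/4$ with $a=0$. Otherwise take $a=2C_3(\zeta T\vartheta^{-d/2}+\zeta^2)$, which gives the same bound. In both cases $S$ has nonpositive drift. It is nonnegative, and it is driven by $B$ because $\Phi$ is. ∎

## 5 Survival and Propagation above the Threshold

Let $\mathcal H_t$ be the set of points visited by infectives up to time $t$. Put $c_*=2\sqrt{\sigma(R_0-1)}$. As $R_0\downarrow1$, this is equivalent to the spreading speed of the linearized deterministic model.

**Theorem 5.1.** *For each $\eta\in(0,1/2)$ there is $C$ such that the following holds whenever $1+C\varepsilon_*\le R_0\le\bar\beta$.*

1. *The survival probability lies between $(1-\eta)(1-1/R_0)$ and $1-1/R_0$.*
2. *Given survival, with probability at least $1-\eta$, we have $\mathcal H_t\subset B(0,c_+t)$ for all large $t$, and*
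$$\sup_{z\in B(0,c_-t)}\operatorname{dist}(z,\mathcal H_t)=o(t),$$
*where $c_\pm=C^{\pm1}c_*$. If moreover $R_0\le1+1/C$, one can take $c_\pm=(1\pm\eta)c_*$.*

### 5.1 Proof of Theorem 5.1

We first let the epidemic grow near the origin. We then show that failures of propagation are sparse at all scales, and that the infection passes around them.

#### 5.1.1 The initial phase

Put $m=\lceil\rho\ell^2\rceil$. Let $\mathcal I$ be the event that $Z$ reaches $m$ by time $L\ell^2$, before any infective has left $\mathbb B(0,\rho)$.

**Lemma 5.2.** *If $L$ and then $M$ are large, $\mathbb P(\mathcal I)\ge(1-\eta)\varepsilon/\beta$.*

*Proof.* Define $t$ by $e^{\varepsilon t}=\rho m\varepsilon$. Then $L\le e^{\varepsilon t}\le CL$ and $t\le C\ell^2\log L$. By (2.3), the conditional mean of $\bar Z_t$ given $\bar Z_t>0$ is at least $\rho m/2$. Hence
$$\mathbb P(\bar Z_t\ge2m)\ge(1-4/\rho)\varepsilon/\beta.$$

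By (2.2), $\mathbb P(\bar Z_t-Z_t\ge m)\le\rho\varepsilon\,\mathbb E\Lambda_t$. Since $D\le D^1$,
$$\Lambda_t\le\frac{\beta^2}N\int_0^t\!du\int_0^u\!du'\iint K*K*p_{u-u'}(z-z')\,\bar\mu_u(dz)\,\bar\mu_{u'}(dz').$$
We take expectations by the many-to-two formula. For the pairs in which $z'$ is the ancestor of $z$, we use (2.4). For the other pairs, the two lines of descent separate at some time $w<u'$. The line of $z$ then has an independent Brownian increment over $[w,u]$, so the kernel has mean at most $C(u-w)^{-d/2}$. Integration gives
$$\mathbb E\Lambda_t\le Ce^{2\varepsilon t}(t\omega_r+t^{3-d/2})/N\le C(L)/M.$$

Finally, apply Lemma 4.1 to the sphere $\partial\mathbb B(0,\rho)$. An exponential moment of order $1/\ell$ shows that, at any time $u\le t$, a line of descent is in $J$ with probability at most $L^Ce^{-c\rho}$. So the probability of leaving the ball by time $t$ is at most
$$C_1\ell^{-4}\,\mathbb E\bar O_t(J)\le\varepsilon L^Ce^{-c\rho}.$$
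These three estimates prove the lemma. ∎

We now condition on $\mathcal I$ and on the history up to the time at which $Z$ reaches $m$. That time becomes the new time 0. For large $M$ we have $m\le n_*$, so the past satisfies the hypothesis of Lemma 4.3.

#### 5.1.2 Exposed sites and bad sites

For $x\in\mathbb Z^d$, let $t(x)$ be the first time $t\ge0$ at which an infective is in $\mathbb B(x,\rho)$. Put
$$\tau(x)=(1-\eta)\nu\,t(x)/\ell^2.$$
Then $\tau(0)=0$. Infectives move continuously and infect within distance 1. Consequently,
$$\text{each set }\{\tau\le u\}\text{, }0\le u<\infty\text{, is connected in the nearest neighbour graph.}\tag{5.1}$$

Define scales by
$$L_0=L,\qquad L_{n+1}=L_n^{3/2},\qquad Q_n=L_n^{1.1},\qquad\delta_n=L_n^{-1/20},$$
and slopes by
$$a_0=1,\quad a_{n+1}=a_n+2\delta_n,\qquad\kappa_0=30,\quad\kappa_{n+1}=\kappa_n-\delta_n.$$
For large $L$ we have $a_n\le1+\eta$ and $\kappa_n\ge29$ for all $n$. We use the following terms.

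- A site $x$ is *$n$-exposed* if $\tau(x)<\infty$, if $\tau(z)\ge\tau(x)-\kappa_n|z-x|$ for all $z$, and if $\Xi_z\le2^{-n}|z-x|$ whenever $|z-x|>Q_n$.
- It *$n$-spreads* if for each unit vector $\mathbf e$ there is a site $z$ with $|z-x-L_n\mathbf e|\le L_n^{0.9}$ and $\tau(z)\le\tau(x)+a_nL_n$.
- It is *0-bad* if $\Xi_z>L$ for some $z$ within distance $Q_0$ of $x$, or if it is 0-exposed and does not 0-spread.
- It is *$(n+1)$-bad* if, within distance $Q_{n+1}$ of $x$, there are two $n$-bad sites more than $5Q_n$ apart, or a site $z$ with $\Xi_z>2^{-n}Q_n$.

#### 5.1.3 The cost of a bad site

**Proposition 5.3.** *If $L$ and then $M$ are large, the event that $x$ is $n$-bad has cost at most $L_n^{-40}$ in $\mathbb B(x,2Q_n)$, for all $x$ and $n$.*

*Proof.* We begin with $n=0$. By (4.1), the first alternative has cost at most $CQ_0^de^{-L}$. It remains to consider the event that $x$ is 0-exposed, that $\Xi_z\le L+|z-x|$ for all $z$, and that $\tau(y)>\tau(x)+L$ for some site $y$ with $|y-x|\le L+1$.

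Let $t_0$ be the first time $t\ge0$ at which an infective is in $\mathbb B(x,11L)$. Let $\bar t$ be the first time of the form $t_0+j\ell^2$, $j\in\mathbb N$, with
$$\bar t\ge t(x)+(L+5\rho)\ell^2/\nu.$$
For large $L$, no infective enters $\mathbb B(y,\rho)$ during $[0,\bar t+\ell^2]$.

By exposure, no infective visits $\mathbb B(z,3)$ before time $t(x)-C\ell^2(L+|z-x|)$. This includes visits at negative times, for which $|z|\le\rho+3$, because $t(x)\le C\ell^2|x|$. Hence $j\le CL$, and Lemma 4.3 applies up to time $\bar t+\ell^2$. Up to that time, (C1) holds in $\mathbb B(x,11L)$ with $T=CL$ and $\zeta_1=CL^{d+2}$. Let $\zeta_0=\zeta_0(T)$, and take $M$ so large that $m\le\zeta_0n_*$. We fix $y$ and $j$, and distinguish two cases.

*Case 1: $\mu_t(\mathbb B(x,5L))\le\zeta_0n_*$ up to time $\bar t$.* Apply Proposition 4.5 on $[t_0,\bar t]$, with $B=\mathbb B(x,5L)$, $\zeta=\zeta_0$, $\alpha=1$ and
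$$R(t)=\min\{L+6\rho,\ \rho+\nu(\bar t-t)\ell^{-2}\}.$$
We take $\chi$ equal to 1 on $\mathbb B(x,4L)$ and supported in $\mathbb B(x,4L+1)$. Condition (C2) follows from Lemma 4.3. Condition (C3) follows from Lemma 4.4, since $\partial_tv\ge-\nu bv/\ell$. As $R(\bar t)=\rho$, we have $\Phi_{\bar t}=0$.

Up to time $t(x)$, we have $v=\delta\ell^{-2}$ on $\mathbb B(x,4\rho)$. If $|x|\le3\rho$, then $t_0=0$ and $\Phi_0\ge\frac34\delta\rho$. If $|x|>3\rho$, Corollary 4.2 gives $\ell^{-2}\int_{t_0}^{\bar t}(\mu_u,v)du\ge c\rho$, outside an event of cost $e^{-c\rho}$. In both situations $S_{\bar t}\ge e^{c\rho}$. So Case 1 has cost at most $2e^{-c\rho}$.

*Case 2: that bound is first exceeded at a time $t_1\le\bar t$.* Apply Proposition 4.5 on $[t_1,t_1+\ell^2]$, with $B=\mathbb B(x,11L)$ and $\zeta=\zeta_1$. We take $\chi$ equal to 1 on $\mathbb B(x,10L)$ and supported in $\mathbb B(x,10L+1)$. Let $R$ decrease linearly from $7L$ to $\rho$, and put
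$$\alpha(t)=\exp\big(a'((t-t_1)\ell^{-2}-1)\big),\qquad a'=a(T,\zeta_1)+49L^2/\eta_1.$$
Again (C2) follows from Lemma 4.3. Condition (C3) follows from Lemma 4.4 and the inequality
$$7Lb/\ell\le\eta_1b^2+49L^2/(\eta_1\ell^2).$$
At the final time $\Phi=0$. Since $v_{7L}=1$ on $\mathbb B(x,5L)$, we have $\Phi_{t_1}\ge\frac34\delta e^{-a'}\zeta_0M$. Both $a'$ and $\zeta_0$ are fixed once $L$ is, so this exceeds $\rho$ for large $M$. So Case 2 has cost at most $e^{-\rho}$.

Summing over $y$ and $j$, the cost of a 0-bad site is at most $L^Ce^{-c\sqrt L}\le L^{-40}$.

Suppose now that the claim holds for $n$. By Lemma 2.4 and (4.1), an $(n+1)$-bad site has cost at most
$$CQ_{n+1}^{2d}L_n^{-80}+CQ_{n+1}^d\exp(-2^{-n}Q_n)\le L_n^{-60}=L_{n+1}^{-40},$$
where we used $Q_{n+1}^{2d}\le L_n^{10}$. ∎

Let $\mathcal G$ be the event that, for every $n$, no $n$-bad site lies within distance $L_n^3$ of the origin, and that $\Xi_z\le(L+|z|)^{1/4}$ for every $z$. By Proposition 5.3 and (4.1), $\mathbb P(\mathcal G)\ge1-\eta$ for large $L$.

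#### 5.1.4 Passing around the bad sites

**Proposition 5.4.** *On $\mathcal G$, every $n$-exposed site which is not $n$-bad $n$-spreads.*

*Proof.* For $n=0$ this holds by definition. Assume it for $n$. Let $x$ be $(n+1)$-exposed and not $(n+1)$-bad, and let $y=x+L_{n+1}\mathbf e$. We shall minimize $\tau+\psi$, where $\psi$ slopes towards $y$ and has a peak over the bad sites.

*1. The function $\psi$.* Call *obstacle* an $n$-bad site within distance $Q_{n+1}$ of $x$ and at distance more than $L_{n+1}^{0.9}$ from $y$. If there are obstacles, choose one and call it $o$. Put $H=250Q_n$.

Define $f$ by $f(0)=0$, $f'=a_n+\delta_n$ on $[0,L_{n+1}]$, and $f'=\kappa_n$ beyond. If $o$ exists, we make one change: $f'=4$ on $[|o-y|-H,|o-y|+H]$. Write $z-o=z_\parallel+z_\perp$, with $z_\parallel$ parallel to $y-o$ and $z_\perp$ orthogonal to it. Put
$$\psi(z)=f(|z-y|)+\big(H-8|z_\parallel|-16|z_\perp|\big)_+,$$
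omitting the last term if there is no obstacle. This last term, the *peak*, is 18-Lipschitz and vanishes at distance at least $H/8$ from $o$. Thus $\psi$ is $\kappa_n$-Lipschitz. Moreover,
$$\psi(x)\le(a_n+\delta_n)L_{n+1}+9H\le a_{n+1}L_{n+1},\qquad\psi(z)\ge\kappa_n(|z-x|-3L_{n+1}).\tag{5.2}$$

*2. The minimizer is exposed.* Let $z$ minimize $\tau+\psi$ over $\mathbb Z^d$. Comparison with $x$ gives $\tau(z)\le\tau(x)+a_{n+1}L_{n+1}$. By (5.2) and the exposure of $x$, we have $\delta_n|z-x|\le92L_{n+1}$. Hence $|z-x|\le Q_{n+1}/2$.

By minimality, $\tau(w)\ge\tau(z)-\kappa_n|w-z|$ for all $w$. Now let $|w-z|>Q_n$. If $|w-x|\le Q_{n+1}$, then $\Xi_w\le2^{-n}Q_n$. Otherwise $\Xi_w\le2^{-n-1}|w-x|\le2^{-n}|w-z|$. So $z$ is $n$-exposed.

It remains to prove that $|z-y|\le L_{n+1}^{0.9}$. Suppose the contrary.

*3. The minimizer is not bad.* If $z$ were $n$-bad, it would be an obstacle. Then $o$ would exist, with $|z-o|\le5Q_n$, and
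$$\psi(z)\ge f(|o-y|)+H-110Q_n=f(|o-y|)+140Q_n.$$
On $\mathcal G$ we have $|o|>L_n^3>H$. By (5.1) there is a site $w$ with $\tau(w)\le\tau(z)$ and $H/8\le|w-o|\le H/8+1$. It satisfies
$$\psi(w)\le f(|o-y|)+125Q_n+4<\psi(z),$$
which contradicts minimality. So $z$ is not $n$-bad, and by induction it $n$-spreads.

*4. A direction of descent.* We claim that some unit vector $\mathbf e'$ satisfies
$$\psi(z+L_n\mathbf e')\le\psi(z)-(a_n+\delta_n)L_n.\tag{5.3}$$
If there is no obstacle, or if $|z-o|\ge H/4$, take the direction from $z$ to $y$. Otherwise take
$$\mathbf e'=(2\mathbf e_\parallel+\mathbf e_\perp)/\sqrt5.$$
Here $\mathbf e_\parallel$ is the direction of $y-o$, and $\mathbf e_\perp$ is the direction of $z_\perp$, or any direction orthogonal to $\mathbf e_\parallel$ if $z_\perp=0$. Along this step the peak does not increase. Since $|o-y|\ge L_n^{1.35}$, which is much larger than $H$, the distance to $y$ decreases by at least $\frac34L_n$. The step stays in the zone where $f'=4$, so (5.3) holds.

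Since $z$ $n$-spreads, there is a site $z'$ near $z+L_n\mathbf e'$ with
$$(\tau+\psi)(z')\le(\tau+\psi)(z)-\delta_nL_n+30L_n^{0.9}<(\tau+\psi)(z).$$
This contradiction completes the induction. ∎

#### 5.1.5 Conclusion

We work on $\mathcal G$. Given $y\in\mathbb R^d$ of large norm, choose $n$ with $L_n^{4/3}\le|y|\le L_n^2$. Let $z$ minimize $\tau+(1+\eta)|\cdot-y|$ over $\mathbb Z^d$. Comparison with the origin gives $\tau(z)\le(1+\eta)|y|$ and $|z|\le2L_n^2$. In particular $z$ is not $n$-bad.

For $|w-z|>Q_n$ we have
$$\Xi_w\le(3L_n^2+|w-z|)^{1/4}\le2^{-n}|w-z|.$$
Together with minimality, this shows that $z$ is $n$-exposed. So $z$ $n$-spreads. If $|z-y|>L_n$, a step towards $y$ contradicts minimality as above, because $1+\eta\ge a_n+\delta_n$. Hence $|z-y|\le L_n\le|y|^{3/4}$.

The infection therefore comes within distance $\ell(|y|^{3/4}+\rho)$ of $\ell y$ by time $\ell|y|/c_-$, where
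$$c_-=\frac{(1-\eta)^2}{1+\eta}\,\frac{2\sqrt\sigma}\ell.$$
In particular it survives. We have $2\sqrt\sigma/\ell\ge c_*/C$, and $2\sqrt\sigma/\ell=c_*$ if $\varepsilon\le\ell_0^{-2}$. By Lemma 5.2, this behaviour has unconditional probability at least $(1-\eta)^2(1-1/\beta)$. The survival probability is at most $1-1/\beta$, which is that of the envelope.

For the outer bound, put $u=\sqrt{\varepsilon/\sigma}$ and
$$\lambda_u=\gamma_Iu^2+\beta\int K(\xi)e^{u\xi_1}d\xi-1=2\varepsilon+O(\varepsilon^2).$$
For each unit vector $\mathbf e$, the process $e^{-\lambda_ut}\int e^{u\mathbf e\cdot z}\bar\mu_t(dz)$ is a nonnegative martingale, so it is almost surely bounded. Thus every infective satisfies
$$\mathbf e\cdot X^i_t\le c_*(1+C\varepsilon)t+O(1).$$
A sufficiently fine finite set of directions gives the stated values of $c_+$. Replacing $\eta$ by a small multiple of $\eta$ finishes the proof. ∎

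## 6 Appendix

**Lemma 6.1.** *Let $G=\int_0^{u_0}p_u\,du$. Then*
$$\|G*p_{u_0}\|\le Cu_0^{1-d/2},\qquad\|G*G\|\le Cu_0^{2-d/2},\qquad\|\nabla(G*G)\|\le Cu_0^{(3-d)/2},$$
*and $\int_0^t\|G*p_u\|\,du\le Cu_0^{1/2}t^{(3-d)/2}$ for all $t>0$.*

*Proof.* We have $\|G*p_u\|\le C\int_0^{u_0}(u+u')^{-d/2}du'$. This gives the first bound. It also gives the last one, by direct integration for $d=3$ and by the inequality $u+u'\ge\sqrt{uu'}$ for $d=2$.

Next, $G*G=\int_0^{2u_0}\min(u,2u_0-u)\,p_u\,du$, which gives the second bound. Since $u|\nabla p_u(z)|=C|z|p_u(z)$, we get
$$|\nabla(G*G)(z)|\le C|z|\int_0^{2u_0}p_u(z)\,du.$$
For $d=3$ this is bounded by a constant. For $d=2$ it is at most $Cu_0^{1/2}$, because $|z|p_u(z)\le Cu^{-1/2}$. ∎

*Proof of Lemma 4.4.* Write $v=w_+^k$. Outside $\mathbb B(y,k)$ we have $|\nabla w|\le1/(k\ell)$, and the derivatives of $w$ of order $j\le3$ are bounded by $C(k\ell)^{-j}$. Where $0<w\le1/2$, we have $b=1/(\ell w)$. So $1/w\le2+\ell b$ wherever $w>0$. It follows that
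$$\frac{\Delta v}v=\Big(1-\frac1k\Big)b^2+\frac{k\Delta w}w\ge b^2-\frac{Cq^2}k.\tag{6.1}$$
Put $u=1/(\ell w)\le3q$. For $|\xi|\le1$, the ratio $v(z+\xi)/v(z)$ lies in $[1-u,e^u]$. This gives the bound on $[v]_\xi$.

Choose $A_0$ with $(\log A_0)^2\ge4\bar\beta/\gamma_I$, and a constant $A\ge\max(2,4\nu/\gamma_I)$.

Suppose first that $\ell b>A$. Then $w<1/2$ and $u=b$. If the truncation in $[v]_\xi$ is active for some $|\xi|\le1$, then $b\ge\log A_0$, and
$$\beta\int K(\xi)[v]_\xi\,d\xi\ge-\beta v\ge-\gamma_Ib^2v/4.$$
If it is not active, convexity gives
$$K*v-v\ge kw^{k-1}(K*w-w)\ge-Cq^2v/k.$$
Since $\nu b/\ell\le\gamma_Ib^2/4$, both cases yield
$$\mathcal Dv/v-\nu b/\ell\ge\gamma_Ib^2/2+\ell^{-2}-Cq^2/k\ge(4\eta_1-C/k)q^2.$$

Suppose now that $\ell b\le A$, so that $w\ge1/(2+A)$. For large $\ell_0$ the truncation is inactive. Taylor's formula gives
$$K*v-v\ge(\sigma-\gamma_I)\Delta v-C(k)\ell^{-3}v.$$
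We combine this with (6.1) and the inequality $\nu b/\ell\le(1-\eta)(\sigma b^2+\ell^{-2})$, and obtain
$$\mathcal Dv/v-\nu b/\ell\ge\big(4\eta_1-C/k-C(k)/\ell\big)q^2.$$
It remains to choose $k$ large and then $\ell_0$ large. ∎
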